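\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bn}{\binom{2n}{n}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bth}{\boldsymbol{\theta}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Divisibility of $\binom{2n}{n}$ by powers of $n$]{A short proof of the Ford--Konyagin theorem on the divisibility of $\binom{2n}{n}$ by powers of $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ford and Konyagin that the integers $n$ with $n^\ell\mid\bn$ have a positive density $c_\ell$, including their formula for $c_\ell$. No estimate for an individual exponential sum over primes is needed. We average over the cofactor of one large prime factor of $n$, and a fourth moment reduces the problem to a geometric series. About primes we use only the elementary estimates of Chebyshev and Mertens.
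\end{abstract}

\maketitle

\section{Introduction}

The central binomial coefficient $\bn$ is always a multiple of $n+1$, but only sometimes a multiple of $n$. Pomerance \cite{Pom} proved that the integers with $n\mid\bn$ have upper density at most $1-\log 2$, a bound that Sanna \cite{San} later lowered, and he conjectured that their lower density is positive. Ford and Konyagin \cite[Theorem 1]{FK} settled the conjecture in a much more precise form. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Ford and Konyagin]\label{main}
Let $\ell$ be a positive integer, and put
\[
F(g)=1-2^{-g}\sum_{h=0}^{\ell-1}\binom{g}{h}\qquad(g=0,1,2,\ldots).
\]
For independent random variables $U_1,U_2,\ldots$, each uniform on $[0,1]$, put
\begin{equation}\label{Yj}
Y_j=(1-U_1)\cdots(1-U_{j-1})U_j,\qquad g_j=\fl{1/Y_j}-1 .
\end{equation}
Then
\[
\lim_{x\to\infty}\frac1x\,\#\Big\{n\le x: n^\ell\,\Big|\,\bn\Big\}=c_\ell:=\E\prod_{j=1}^\infty F(g_j),
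\]
and $c_\ell>0$.
\end{thm}

The difficulty is to show that the base-$p$ digits of $n$ behave independently as $p$ runs over the large prime factors of $n$. In \cite{FK} this rests on a bound for exponential sums over primes. That bound comes from Vaughan's identity, with van der Corput estimates of arbitrarily high order for the Type I and Type II sums. It is applied through Selberg's polynomials to a size-biased random sample of the prime factors of $n$, each confined to a dyadic interval. Cui and Yang \cite{CY} rely on the same bound in their recent extension of the coprimality theorem of \cite{FK}. For a related problem about much smaller primes, which need not divide $n$, Li \cite{Li} obtains a variance estimate from the large sieve.

We keep the outline of \cite{FK}: discard the small primes and the primes close to a root of $x$, and detect the remaining carries by Fourier analysis. The new step is Lemma \ref{bilinear}, whose short proof replaces both Vaughan's identity and the van der Corput estimates. We also have no need for Selberg's polynomials or for random sampling. The two other theorems of \cite{FK}, on the size of $c_\ell$ for large $\ell$ and on the $n$ coprime to $\bn$, are not considered here.

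Throughout, $p$ denotes a prime and $v_p$ the $p$-adic valuation. We write $e(t)=e^{2\pi it}$, $\{t\}$ for the fractional part of $t$, and $\|t\|$ for its distance to the nearest integer. The only facts about primes that we quote are the estimates of Chebyshev and Mertens,
\begin{equation}\label{Mertens}
\sum_{p\le z}\log p\ll z,\qquad \sum_{p\le z}\frac{\log p}{p}=\log z+O(1)\qquad(z\ge1).
\end{equation}

\subsection{Heuristics}
Let $\kappa_p(n)$ be the exponent of $p$ in $\bn$. Legendre's formula gives Kummer's criterion \cite{Kum} in the form
\begin{equation}\label{Kummer}
\kappa_p(n)=\sum_{r\ge1}\Big(\Big\lfloor\frac{2n}{p^r}\Big\rfloor-2\Big\lfloor\frac{n}{p^r}\Big\rfloor\Big)
=\#\Big\{r\ge1:\Big\{\frac n{p^r}\Big\}\ge\frac12\Big\}.
\end{equation}
As explained in \cite{FK}, this predicts the value of $c_\ell$. If $p=n^u$ is a large prime factor of $n$, then as a rule only $r=2,\ldots,\fl{1/u}$ can contribute to \eqref{Kummer}, and each should do so with probability $\frac12$. Now $F(g)$ is the probability of at least $\ell$ heads in $g$ tosses of a fair coin, and the exponents $u$ are distributed like the $Y_j$ \cite{Bil,DG}.

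To prove that all these tosses are independent, we need cancellation in exponential sums whose phase is a combination of the numbers $n/q^r$, with $q$ a large prime factor of $n$. Single out one such factor $p$ and write $n=pm$. As observed in \cite{FK}, the other primes contribute a term linear in $p$, so the phase has the shape
\[
m\beta(p)+\alpha_mp,\qquad \beta(t)=\frac{\lambda_1}{t}+\cdots+\frac{\lambda_s}{t^s}.
\]
Ford and Konyagin fix $m$ and find cancellation as $p$ varies. We use instead that the first term is linear in $m$. Taking second differences in $p$ removes the term $\alpha_mp$, however irregular $\alpha_m$ may be. What remains can be summed over all $m\le x/p$ as a geometric series. A typical second difference of $\beta$ is small but $\gg p^{-s}$, so the series cancels once $p^{s+1}$ is a little less than $x$. This is just the range that \eqref{Kummer} requires.

Section \ref{sec:small} disposes of the small prime factors. The exponential sums are estimated in Section \ref{sec:exp} and applied to the large prime factors in Section \ref{sec:frac}. We deduce Theorem \ref{main} in Section \ref{sec:proof}, with the help of a standard mean value formula that is proved in the Appendix.

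\section{Small prime factors}\label{sec:small}

A small prime rarely obstructs the divisibility, because $n$ has many digits in that base. The argument is a crude form of the digit counting in \cite{Pom} and \cite[Section 2]{FK}.

\begin{prop}\label{small}
Let $K\ge2$ and $x\ge2^K$. The number of $n\le x$ such that $\kappa_p(n)<\ell v_p(n)$ for some $p\le x^{1/K}$ is $O_\ell(xK^{-1/(\ell+1)})$.
\end{prop}

\begin{proof}
Let $V$ be the least integer with $2^V\ge K^{1/(\ell+1)}$. At most $x\sum_pp^{-V-1}\ll 2^{-V}x$ integers $n\le x$ have $v_p(n)>V$ for some $p$. Every other $n$ to be counted has a prime factor $p\le x^{1/K}$ with $\kappa_p(n)<\ell V$.

Fix $p\le x^{1/K}$ and let $D=\fl{\log x/\log p}$. By \eqref{Kummer}, each base-$p$ digit of $n$ that is $\ge p/2$ contributes $1$ to $\kappa_p(n)$, and at least a third of the $p$ possible digits are $\ge p/2$. Cover the integers $n\le x$ by at most $2x/p^D$ blocks of $p^D$ consecutive integers. In each block the last $D$ digits take every possible set of values once, and $p\mid n$ means that the final digit is $0$. Hence
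\[
\sum_{\substack{n\le x\\ p\mid n}}2^{-\kappa_p(n)}\le\frac{2x}{p^D}\Big(\frac{5p}6\Big)^{D-1}\ll\frac{x}{p(D+1)}\le\frac{x\log p}{p\log x}.
\]
Each $n$ with $\kappa_p(n)<\ell V$ contributes more than $2^{-\ell V}$ to this sum. Summing over $p\le x^{1/K}$ with \eqref{Mertens}, we find that the total count is
\[
\ll 2^{-V}x+2^{\ell V}x/K\ll_\ell xK^{-1/(\ell+1)}.\qedhere
\]
\end{proof}

\section{Exponential sums on average}\label{sec:exp}

The first lemma is standard. It is a form of Nikol'skii's inequality, or of the fact that the $U^2$ norm controls correlation with linear phases \cite{Gow}. What matters is that its right side depends on neither $\alpha$ nor $I$.

\begin{lem}\label{fourth}
Let $P\ge1$, and let $a_n$ $(P<n\le2P)$ be complex numbers. For every real $\alpha$ and every interval $I\subset(P,2P]$,
\[
\Big|\sum_{n\in I}a_ne(\alpha n)\Big|^4\ll P\sum_{\substack{P<n_1,n_2,n_3,n_4\le 2P\\ n_1+n_2=n_3+n_4}}a_{n_1}a_{n_2}\overline{a_{n_3}a_{n_4}},
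\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $A(t)=\sum_{P<n\le2P}a_ne(nt)$ and $D(t)=\sum_{n\in I}e(nt)$. By orthogonality and H\"older's inequality, the left side is
\[
\Big|\int_0^1A(t)D(\alpha-t)\,dt\Big|^4\le\Big(\int_0^1|D(t)|^{4/3}\,dt\Big)^3\int_0^1|A(t)|^4\,dt.
\]
Since $D(t)\ll\min(P,\|t\|^{-1})$, we have $\int_0^1|D|^{4/3}\ll P^{1/3}$. The integral of $|A|^4$ equals the sum over $n_1,\ldots,n_4$ in the statement.
\end{proof}

We now average over $m$. Using H\"older's inequality to turn a double sum into a question of spacing is a familiar device; see, for example, \cite{FI}.

\begin{lem}\label{bilinear}
Fix $\beta(t)=\lambda_1t^{-1}+\cdots+\lambda_st^{-s}$, where the $\lambda_r$ are real and not all zero. Let $M\ge1$, and let $P$ be sufficiently large in terms of $\beta$. For any real numbers $\alpha_m$ and any intervals $I_m\subset(P,2P]$, possibly empty,
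\[
\sum_{m\le M}\Big|\sum_{p\in I_m}e\big(m\beta(p)+\alpha_mp\big)\Big|\ll_\beta MP\Big(\frac1P+\frac{P^s\log^2P}{M}\Big)^{1/4}.
\]
\end{lem}

\begin{proof}
Call the inner sum $T_m$. Apply Lemma \ref{fourth} with $a_n=e(m\beta(n))$ for prime $n$ and $a_n=0$ otherwise, and write $(n_1,n_2,n_3,n_4)=(p,p+a+b,p+a,p+b)$. Summing over $m$ gives
\begin{equation}\label{T4}
\sum_{m\le M}|T_m|^4\ll P\sum_{p,a,b}\Big|\sum_{m\le M}e(m\Delta)\Big|,
\end{equation}
where $p$, $p+a$, $p+b$ and $p+a+b$ all lie in $(P,2P]$, and
\[
\Delta=\beta(p+a+b)-\beta(p+a)-\beta(p+b)+\beta(p)=\int_0^a\!\!\int_0^b\beta''(p+u+v)\,dv\,du.
\]
Whatever the signs of $a$ and $b$, the point $p+u+v$ stays in $(P,2P]$.

If $\lambda_r$ is the first nonzero coefficient, then $\beta''(t)\sim r(r+1)\lambda_rt^{-r-2}$ as $t\to\infty$. So on $(P,2P]$ the function $\beta''$ has constant sign, $|\beta''|\gg_\beta P^{-s-2}$, and $|\beta|\le\frac18$. It follows that $|\Delta|\le\frac12$ and
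\[
\|\Delta\|=|\Delta|\gg_\beta|ab|P^{-s-2}.
\]
When $ab\ne0$, the geometric series in \eqref{T4} is therefore $O_\beta(P^{s+2}/|ab|)$. For the $O(P^2)$ triples with $ab=0$ we bound it by $M$. Thus
\[
\sum_{m\le M}|T_m|^4\ll_\beta P^3M+P^2\sum_{1\le|a|,|b|\le P}\frac{P^{s+2}}{|ab|}\ll P^3M+P^{s+4}\log^2P.
\]
The lemma follows, since $\sum_{m\le M}|T_m|\le M^{3/4}\big(\sum_{m\le M}|T_m|^4\big)^{1/4}$.
\end{proof}

\section{Fractional parts at the large prime factors}\label{sec:frac}

In this section $\ell$ and the integer $K\ge2$ are fixed, and $x\to\infty$. A prime is \emph{large} if it exceeds $x^{1/K}$. Put
\begin{equation}\label{phi}
\phi(u)=\begin{cases}1&(0\le u\le1/K),\\ F(\fl{1/u}-1)&(1/K<u\le1),\end{cases}
\end{equation}
and for $n\le x$ let
\begin{equation}\label{f}
f(n)=\prod_{p\mid n}\phi\Big(\frac{\log p}{\log x}\Big)^{v_p(n)}.
\end{equation}
Thus $0\le f(n)\le 1$. We show that, on average, $f(n)$ is the probability that no large prime obstructs the divisibility.

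\begin{prop}\label{large}
We have
\[
\#\big\{n\le x:\kappa_p(n)\ge\ell v_p(n)\text{ for all large }p\big\}=\sum_{n\le x}f(n)+o(x).
\]
\end{prop}

\begin{proof}
We first discard $o(x)$ integers. The intervals $(x^{1/(s+2)},x^{1/(s+1)}]$ with $0\le s\le K-2$ partition $(x^{1/K},x]$. Shrink them slightly to
\[
J_s=\Big((2x)^{1/(s+2)},\ (x/\log^{10}x)^{1/(s+1)}\Big].
\]
Call $n\le x$ \emph{regular} if each of its large prime factors lies in some $J_s$ and divides $n$ exactly once. By \eqref{Mertens}, the sum of $(\log p)/p$ over the large primes $p\le x$ outside the $J_s$ is $O_K(\log\log x)$, so the sum of $1/p$ over these primes is $o(1)$. The sum of $1/p^2$ over all large primes is $o(1)$ as well. Hence all but $o(x)$ of the integers $n\le x$ are regular.

Let $n$ be regular, with large prime factors $p_1>\cdots>p_k$, and let $p_j\in J_{s_j}$. We call $(s_1,\ldots,s_k)$ the \emph{type} of $n$. As $0\le k<K$, there are $O_K(1)$ types. It therefore suffices to prove the proposition with $n$ restricted, on both sides, to the set $\cN$ of regular integers of one fixed type.

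Put $d=s_1+\cdots+s_k$, and attach to $n\in\cN$ the point
\[
\bth(n)=\Big(\Big\{\frac{n}{p_j^{r+1}}\Big\}\Big)_{1\le j\le k,\ 1\le r\le s_j}\in[0,1)^d.
\]
Since $p_j\mid n$ and $p_j^{s_j+2}>2n$, no other power of $p_j$ contributes to \eqref{Kummer}. So $n$ is counted on the left side if and only if $\bth(n)\in\cB$, where $\cB$ is the set of points of $[0,1)^d$ at which, for each $j$, at least $\ell$ of the $s_j$ coordinates with first index $j$ are $\ge\frac12$. The set $\cB$ is a union of cubes of side $\frac12$, and
\[
\vol(\cB)=F(s_1)\cdots F(s_k)=f(n)\qquad(n\in\cN).
\]
Thus we must show that
\begin{equation}\label{equi}
\#\{n\in\cN:\bth(n)\in\cB\}=\vol(\cB)\,|\cN|+o(x).
\end{equation}
This is trivial if $d=0$. For $d\ge1$ it is enough, as in Weyl's criterion, to prove that
\begin{equation}\label{Weyl}
\sum_{n\in\cN}e(\blam\cdot\bth(n))=o(x)\qquad\text{for each fixed nonzero }\blam=(\lambda_{j,r})\in\ZZ^d.
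\end{equation}
Indeed, let $\eta>0$. Squeezing the indicator function of $\cB$ between continuous functions on $\RR^d/\ZZ^d$ and applying Weierstrass's theorem, we obtain trigonometric polynomials $Q^-\le\mathbf 1_{\cB}\le Q^+$, independent of $x$, with $\int(Q^+-Q^-)\le\eta$. By \eqref{Weyl}, the sum of $Q^\pm(\bth(n))$ over $\cN$ is $|\cN|\int Q^\pm+o(x)$. This gives \eqref{equi} with an error of at most $\eta x+o(x)$, and $\eta$ is arbitrary.

To prove \eqref{Weyl}, choose $h$ such that $\lambda_{h,r}\ne0$ for some $r$, and put $s=s_h$. Write each $n\in\cN$ as $pm$ with $p=p_h$. Then $m$ is regular, its large prime factors are the $p_j$ with $j\ne h$, and its type is $(s_j)_{j\ne h}$. Conversely, given a regular $m$ of this type, the primes $p$ that occur with it are exactly those satisfying
\[
p\in J_s,\qquad p\le x/m,\qquad p_{h+1}<p<p_{h-1},
\]
where $p_0=\infty$ and $p_{k+1}=0$. These conditions define an interval $I_m$. Moreover $e(\blam\cdot\bth(pm))=e(m\beta(p)+\alpha_mp)$, where
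\[
\beta(t)=\sum_{r=1}^{s}\frac{\lambda_{h,r}}{t^r},\qquad \alpha_m=\sum_{j\ne h}\sum_{r=1}^{s_j}\frac{\lambda_{j,r}\,m}{p_j^{r+1}}.
\]
Here $\beta$ is fixed and $\alpha_m$ does not depend on $p$. For all other $m$ let $I_m=\emptyset$ and $\alpha_m=0$. Then
\[
\sum_{n\in\cN}e(\blam\cdot\bth(n))=\sum_m\sum_{p\in I_m}e\big(m\beta(p)+\alpha_mp\big).
\]
Cover $J_s$ by $O(\log x)$ disjoint intervals $(P,2P]$ with $P\ge x^{1/K}$ and $P^{s+1}\le x/\log^{10}x$. By Lemma \ref{bilinear}, with $M=x/P$ and the intervals $I_m\cap(P,2P]$, the terms with $P<p\le2P$ contribute
\[
\ll_{\blam} x\Big(\frac1P+\frac{P^{s+1}\log^2x}{x}\Big)^{1/4}\ll_{K}\frac{x}{\log^2x}.
\]
The sum in \eqref{Weyl} is therefore $O_{\blam,K}(x/\log x)$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The sizes of the large prime factors}
It remains to find the mean value of $f$, a question that no longer involves digits. The answer is a consequence of Billingsley's theorem \cite{Bil} in the form given by Donnelly and Grimmett \cite{DG}. So that the argument is self-contained, we derive it directly from \eqref{Mertens} in the Appendix.

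\begin{lem}\label{mean}
Fix $K\ge2$, and define $Y_j$, $\phi$ and $f$ by \eqref{Yj}, \eqref{phi} and \eqref{f}. Then
\[
\lim_{x\to\infty}\frac1x\sum_{n\le x}f(n)=\E\prod_{j=1}^\infty\phi(Y_j).
\]
\end{lem}

\subsection{Existence of the density}
We have $n^\ell\mid\bn$ if and only if $\kappa_p(n)\ge\ell v_p(n)$ for every $p$. Propositions \ref{small} and \ref{large} and Lemma \ref{mean} therefore give, for each integer $K\ge2$,
\[
\limsup_{x\to\infty}\bigg|\frac1x\,\#\Big\{n\le x:n^\ell\,\Big|\,\bn\Big\}-\E\prod_{j:\,Y_j>1/K}F(g_j)\bigg|\ll_\ell K^{-1/(\ell+1)}.
\]
Almost surely every $Y_j$ is positive, and then the product decreases to $\prod_{j\ge1}F(g_j)$ as $K\to\infty$. By bounded convergence its expectation tends to $c_\ell$. Hence the density exists and equals $c_\ell$.

\subsection{Positivity of the density}
Let $a=1/(\ell+1)$, and choose $N$ with $(1-a/2)^N\le a$. With probability $(a/2)^N$, all of $U_1,\ldots,U_N$ lie in $[a/2,a]$. On this event $Y_j\le U_j\le a$ for $j\le N$, and $Y_j\le(1-a/2)^N\le a$ for $j>N$. So $g_j\ge\ell$ and $F(g_j)>0$ for every $j$. Furthermore,
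\[
1-F(g_j)\le\ell(g_j+1)^\ell2^{-g_j}\ll_\ell\frac1{g_j+2}<Y_j,
\]
and $\sum_jY_j\le1$. Thus $\prod_jF(g_j)>0$ on an event of positive probability, and $c_\ell>0$. This proves Theorem \ref{main}.\qed

\appendix

\section{Proof of Lemma \ref{mean}}

We show that both sides obey the same integral equation. Its use for mean values of multiplicative functions goes back to Wirsing \cite{Wir}; see also Granville and Soundararajan \cite[Proposition 1]{GS}. Put $\delta=1/K$, and for $0\le t\le1$ let
\[
\Phi(t)=\E\prod_{j=1}^\infty\phi(tY_j),\qquad S(t)=x^{-t}\sum_{n\le x^t}f(n).
\]
Both functions take values in $[0,1]$. We shall prove that $R:=\sup_{\delta\le t\le1}|S(t)-\Phi(t)|$ tends to $0$ as $x\to\infty$. The lemma is the case $t=1$.

The sequence $(Y_{j+1}/(1-U_1))_{j\ge1}$ is independent of $U_1$ and is distributed like $(Y_j)_{j\ge1}$. Conditioning on $U_1$ gives
\[
t\Phi(t)=\int_0^t\phi(u)\Phi(t-u)\,du.
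\]
The right side is continuous in $t$, being a convolution of bounded functions, and $\Phi=1$ on $[0,\delta]$. So $\Phi$ is continuous on $[0,1]$. For each $p\le x$, place the mass $w_p=\frac{\log p}{p\log x}$ at the point $u_p=\frac{\log p}{\log x}$. By \eqref{Mertens}, the mass of any subinterval of $[0,1]$ is its length plus $O(1/\log x)$. Since $\phi$ is a step function and $\Phi$ is a uniform limit of step functions, we get, uniformly in $t$,
\begin{equation}\label{Phieq}
t\Phi(t)=\sum_{p\le x^t}w_p\,\phi(u_p)\,\Phi(t-u_p)+o(1).
\end{equation}

Next let $z=x^t$. The function $f$ is completely multiplicative, $\sum_{n\le z}\log(z/n)\ll z$, and $\log n=\sum_{p^r\mid n}\log p$. The powers $p^r$ with $r\ge2$ contribute $O(z)$ in all, so
\[
(\log z)\sum_{n\le z}f(n)=\sum_{n\le z}f(n)\log n+O(z)=\sum_{p\le z}f(p)\log p\sum_{m\le z/p}f(m)+O(z).
\]
On dividing by $z\log x$ we obtain
\begin{equation}\label{Seq}
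tS(t)=\sum_{p\le x^t}w_p\,\phi(u_p)\,S(t-u_p)+O(1/\log x).
\end{equation}

Let $\delta\le t\le1$ and subtract \eqref{Phieq} from \eqref{Seq}. If $t-u_p<\delta$, then $\Phi(t-u_p)=1$ and $S(t-u_p)=\fl{z/p}/(z/p)$, and these differ by at most $p/z$. By \eqref{Mertens}, such primes contribute $O(1/\log x)$. The other primes have $u_p\le t-\delta$, so their total mass is $t-\delta+O(1/\log x)$. Hence, uniformly for $\delta\le t\le 1$,
\[
t\,|S(t)-\Phi(t)|\le(t-\delta)R+o(1).
\]
Dividing by $t$ and taking the supremum gives $R\le(1-\delta)R+o(1)$, and so $R=o(1)$.\qed

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, {\it On the distribution of large prime divisors}, Period. Math. Hungar. {\bf 2} (1972), 283--289.

\bibitem{CY} Z. Cui and Z. Yang, {\it The distribution of greatest common divisors of binomial coefficients and their upper indices}, preprint (2026), arXiv:2611.25794.

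\bibitem{DG} P. Donnelly and G. Grimmett, {\it On the asymptotic distribution of large prime factors}, J. London Math. Soc. (2) {\bf 47} (1993), 395--404.

\bibitem{FK} K. Ford and S. Konyagin, {\it Divisibility of the central binomial coefficient $\binom{2n}{n}$}, Trans. Amer. Math. Soc. {\bf 374} (2021), 923--953; arXiv:1909.03903.

\bibitem{FI} \'E. Fouvry and H. Iwaniec, {\it Exponential sums with monomials}, J. Number Theory {\bf 33} (1989), 311--333.

\bibitem{Gow} W. T. Gowers, {\it A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. {\bf 11} (2001), 465--588.

\bibitem{GS} A. Granville and K. Soundararajan, {\it The spectrum of multiplicative functions}, Ann. of Math. (2) {\bf 153} (2001), 407--470.

\bibitem{Kum} E. E. Kummer, {\it \"Uber die Erg\"anzungss\"atze zu den allgemeinen Reciprocit\"atsgesetzen}, J. Reine Angew. Math. {\bf 44} (1852), 93--146.

\bibitem{Li} E. Li, {\it A resolution of Erd\H{o}s Problem 731 under dyadic regularity}, preprint (2026), arXiv:2606.29062.

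\bibitem{Pom} C. Pomerance, {\it Divisors of the middle binomial coefficient}, Amer. Math. Monthly {\bf 122} (2015), 636--644.

\bibitem{San} C. Sanna, {\it Central binomial coefficients divisible by or coprime to their indices}, Int. J. Number Theory {\bf 14} (2018), 1135--1141.

\bibitem{Wir} E. Wirsing, {\it Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. II}, Acta Math. Acad. Sci. Hungar. {\bf 18} (1967), 411--467.

\end{thebibliography}

\end{document}
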